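\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bfseries\boldmath #1}\par\nopagebreak\smallskip}

\begin{document}

\title[Weighted self-complementary plane partitions]
{Multivariate and elliptic enumeration of self-complementary plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 05A30, 05B45, 33E05}
\keywords{plane partitions, rhombus tilings, $(-1)$-enumeration, elliptic weights,
Pfaffians, nonintersecting lattice paths}

\begin{abstract}
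We attach a variable to each pair of opposite lattice strips of a hexagon, in all
three directions, and prove that the resulting generating function of
self-complementary plane partitions is a product of two generating functions of
ordinary plane partitions. The hexagon may have a central hole depending on three
parameters. Specializing the variables gives an elliptic product formula. For boxes
with an odd side, it contains a $q$-analog which is, term by term, Stanley's
enumeration at $q=1$ and Eisenk\"olbl's $(-1)$-enumeration at $q=-1$. A companion
identity refines the $(-1)$-enumeration for three even sides.
\end{abstract}
\maketitle

\section{Introduction}

A plane partition in an $a\times b\times c$-box is a set $P$ of integer triples
$(l,m,n)$, with $1\le l\le a$, $1\le m\le b$, $1\le n\le c$, which is an order ideal
for the componentwise order. We picture the triples as unit cubes and write $P_{lm}$
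for the height of the stack over $(l,m)$. For a function $\theta$, put
\[
B_\theta(a,b,c)=\prod_{l=1}^a\prod_{m=1}^b\prod_{n=1}^c
\frac{\theta(l+m+n-1)}{\theta(l+m+n-2)}.
\]
We write $B$ for this product if $\theta(t)=t$, and $B_q$ if
$\theta(t)=q^{t/2}-q^{-t/2}$. MacMahon \cite{MM} showed that the box contains
$B(a,b,c)$ plane partitions. Borodin, Gorin and Rains \cite{BGR} extended his formula
to weights built from theta functions.

A plane partition is \emph{self-complementary} if it contains exactly one cube from
each pair $(l,m,n)$, $(a+1-l,b+1-m,c+1-n)$. Let $SC(a,b,c)$ be the number of these.
It is zero unless some side is even, so suppose that $b$ is even, and let $P_0$ be the
half-full plane partition consisting of the cubes with $m\le b/2$. A \emph{move}
exchanges one cube for its partner. Kuperberg \cite{Ku} proposed to count
self-complementary plane partitions with the sign
\[
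\sgn P=(-1)^{|P\setminus P_0|},
\]
which is characterized by being $1$ at $P_0$ and changing under every move. Both the
ordinary and the signed enumeration are known.

\begin{theorem}[Stanley \cite{St}, Eisenk\"olbl \cite{E1,E2}]\label{known}
Let $b$ be even, and put
\begin{equation}\label{halves}
(a_1,b_1,c_1)=\left(\lceil\tfrac a2\rceil,\tfrac b2,\lfloor\tfrac c2\rfloor\right),
\qquad
(a_2,b_2,c_2)=\left(\lfloor\tfrac a2\rfloor,\tfrac b2,\lceil\tfrac c2\rceil\right).
\end{equation}
Then $SC(a,b,c)=B(a_1,b_1,c_1)B(a_2,b_2,c_2)$, and the sum of $\sgn P$ over the
self-complementary plane partitions in the box is
\begin{align*}
&\pm B(a_1,b_1,c_1)&&\text{if $a$ and $c$ are even,}\\
&\pm SC(a_1,b_1,c_1)\,SC(a_2,b_2,c_2)&&\text{otherwise.}
\end{align*}
\end{theorem}

The last line is the main result of \cite{E2}. Stanley's proof yields a $q$-analog,
but it is pointed out in \cite{E2} that its weights at $q=-1$ differ from $\sgn P$.
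Eisenk\"olbl \cite{E3} later obtained the correct signs from a Schur function
identity of Ishikawa, Okada, Tagawa and Zeng \cite{IOTZ}, and she also counted
self-complementary plane partitions with a fixed middle line. These Schur function
identities carry variables in one of the three directions of the box.

In this paper we put variables in all three directions at once. We begin with a
consequence that needs no further definitions. If the box has an odd side, we may
assume that it is $a$. Write $\{d\}=q^{d/2}+q^{-d/2}$ and
\[
\wt_q(P)=\prod_{l=1}^a\prod_{m=1}^{b/2}
\left\{l+m-2P_{lm}+c-1-\tfrac{a+b}2\right\}.
\]

\begin{theorem}\label{qthm}
Let $a$ be odd and $b$ even. With the notation \eqref{halves}, the sum of $\wt_q(P)$
over the self-complementary plane partitions in an $a\times b\times c$-box equals
\begin{multline*}
B_q(a_1,b_1,c_1)\,B_q(a_2,b_2,c_2)\\
\times\prod_{m=1}^{b/2}\left(\prod_{l=1}^{a_1}\{l+m+c_2-\tfrac32\}
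\prod_{l=1}^{a_2}\frac{\{l+m+c_1-\frac12\}\{l-m+\frac12\}}{\{l+m-\frac12\}}\right).
\end{multline*}
\end{theorem}

At $q=1$ all weights are equal. At $q=-1$, that is, $q^{1/4}=e^{\pi\ii/4}$, every
bracket above is $\pm\sqrt2$ and $\{d+2\}=-\{d\}$. Hence
$\wt_q(P)/\wt_q(P_0)=\sgn P$ for every $P$, while $B_q$ becomes $\pm SC$
(see \cite{Ste}). So the theorem of \cite{E2} is the case $q=-1$.

The general result is best stated for rhombus tilings. In the plane $u+v+w=0$, drawn
with $w$ increasing upwards and $u-v$ increasing to the right, let
\[
H(a,b,c)=\left\{|u|\le\tfrac{b+c}2,\ |v|\le\tfrac{c+a}2,\ |w|\le\tfrac{a+b}2\right\}.
\]
If coordinates are measured from the center of the box, the projection
$(l,m,n)\mapsto(m-n,n-l,l-m)$ turns plane partitions into rhombus tilings of this
hexagon. The self-complementary ones become the \emph{symmetric} tilings, meaning
those invariant under rotation by $180^\circ$. A move flips two opposite unit
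hexagons with disjoint interiors.

Let $I_n=\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$. The lattice lines cut the
hexagon into $x$-strips $|u-i|\le\frac12$ with $i\in I_{b+c}$, into $y$-strips
$|v-j|\le\frac12$ with $j\in I_{c+a}$, and into $z$-strips $|w-k|\le\frac12$ with
$k\in I_{a+b}$. A rhombus lies in exactly two strips. Accordingly it has type $xy$,
$yz$ or $zx$, and we give it the weight
\begin{equation}\label{weights}
x_i-y_j,\qquad y_j-z_k\qquad\text{or}\qquad z_k-x_i.
\end{equation}
Let $M_{a,b,c}(x;y;z)$ be the sum, over all tilings of $H(a,b,c)$, of the product of
the weights of the rhombi. This polynomial is symmetric in each of the three sets of
variables (see Lemma~\ref{hankel}).

Now take any nonnegative integers with
\[
\alpha:=a_1-a_2\ge0,\qquad\beta:=b_1-b_2\ge0,\qquad\gamma:=c_2-c_1\ge0,
\]
and put $a=a_1+a_2$, $b=b_1+b_2$, $c=c_1+c_2$. Remove $H(\alpha,\beta,\gamma)$ from
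$H=H(a,b,c)$, and put back the $\alpha\times\beta$ parallelograms in its left and
right corners. The result is a region $R$ with a hole in the shape of an hourglass
(see Figure~\ref{region}). Precisely, let
\[
U=H\cap\left\{w\ge\tfrac{\alpha+\beta}2\right\},\qquad
V=H\cap\left\{|w|\le\tfrac{\alpha+\beta}2,\ u\ge\tfrac{\gamma-\beta}2,\
v\le\tfrac{\alpha-\gamma}2\right\}.
\]
Then $R$ is obtained by gluing $V$ and $-V$ along their horizontal sides to $U$ and
$-U$. No other sides are glued, so a hole that degenerates to a segment is still a
barrier for rhombi. If $\gamma<\min(\alpha,\beta)$, then $V$ and $-V$ overlap, and we
regard them as separate sheets.

\begin{figure}[ht]
\begin{tikzpicture}[x=0.5cm,y=0.433cm]
\draw[thick] (-3.5,6)--(3.5,6)--(6.5,0)--(3.5,-6)--(-3.5,-6)--(-6.5,0)--cycle;
\draw[thick,fill=black!25]
 (-1.5,2)--(1.5,2)--(0.5,0)--(1.5,-2)--(-1.5,-2)--(-0.5,0)--cycle;
\draw[dotted] (1.5,2)--(2.5,0)--(1.5,-2) (-1.5,2)--(-2.5,0)--(-1.5,-2);
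\draw[dashed] (-5.5,2)--(-1.5,2) (1.5,2)--(5.5,2)
 (-5.5,-2)--(-1.5,-2) (1.5,-2)--(5.5,-2);
\node at (0,4.5) {$U$}; \node at (0,-4.5) {$-U$};
\node at (4.2,0) {$V$}; \node at (-4.2,0) {$-V$};
\node at (-3.4,2.6) {$\cE$}; \node at (0,2.6) {$\cB$};
\node at (3.3,-2.6) {$-\cE$};
\node at (0,6.6) {$c$}; \node at (-5.4,3.6) {$a$}; \node at (5.4,3.6) {$b$};
\node at (0,-2.6) {\scriptsize$\gamma$};
\node at (2.5,1.1) {\scriptsize$\beta$}; \node at (2.5,-1.1) {\scriptsize$\alpha$};
\end{tikzpicture}
\caption{The region $R$. The sets of edges $\cE$ and $\cB$ are used in the proof.}
\label{region}
\end{figure}

For the choice \eqref{halves}, the symmetric tilings of $R$ are just the
self-complementary plane partitions. Indeed, a tiling of $H$ has $ab$, $bc$ and $ca$
rhombi of the three types. If exactly one of $a,c$ is odd, these numbers are even, so
no symmetric tiling has a rhombus across the central unit edge, and this edge is the
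hole. If both are odd, every symmetric tiling contains the central $zx$-rhombus, and
this rhombus is the hole.

The weight of a symmetric tiling is the product of the weights of one rhombus from
each pair of opposite rhombi. Let $S$ be the sum of these weights over the symmetric
tilings of $R$. Our main theorem is the following.

\begin{theorem}\label{main}
{\rm(a)} If $x_{-i}=x_i$, $y_{-j}=y_j$ and $z_{-k}=z_k$ for all $i,j,k$, then
\[
S=M_{a_1,b_1,c_1}(x;y;z)\,M_{a_2,b_2,c_2}(x;y;z),
\]
where the $r$th factor uses the first $b_r+c_r$ terms of $(x_i)_{i\in I_{b+c}}$, the
first $c_r+a_r$ terms of $(y_j)_{j\in I_{c+a}}$ and the first $a_r+b_r$ terms of
$(z_k)_{k\in I_{a+b}}$.

{\rm(b)} Let $\alpha=\beta=\gamma=0$, and let $x_{-i}=-x_i$, $y_{-j}=-y_j$ and
$z_{-k}=-z_k$ for all $i,j,k$. From each pair of opposite rhombi use the one whose
center has $w>0$, or $w=0$ and $u<0$. Then, with a sign depending only on $a,b,c$,
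\[
S=\pm M_{a/2,b/2,c/2}\left((x_i^2)_{i>0};(y_j^2)_{j>0};(z_k^2)_{k>0}\right).
\]
\end{theorem}

Having all three sets of variables allows an elliptic specialization. Let
$\vartheta_1,\dots,\vartheta_4$ be Jacobi's theta functions with quasi-periods $\pi$
and $\pi\tau$, as in \cite[Ch.~XXI]{WW}. For generic $\eta$, put
\[
\theta(t)=\vartheta_1(\eta t),\qquad
f(t)=\frac{\vartheta_2(\eta t)}{\vartheta_2(0)},\qquad
g(t)=\frac{\vartheta_3(\eta t)}{\vartheta_3(0)},\qquad
h(t)=\frac{\vartheta_4(\eta t)}{\vartheta_4(0)}.
\]
The functions $f,g,h$ are even. We write
$f_{a,b}(d)=\prod_{r\in I_a,\,s\in I_b}f(r+s+d)$, and likewise for $g$ and $h$.

\begin{theorem}\label{elliptic}
Replace the weights \eqref{weights} by $f(i-j)$, $g(j-k)$ and $h(k-i)$. Then the
weighted enumeration of the symmetric tilings of $R$ equals
\[
B_\theta(a_1,b_1,c_1)\,B_\theta(a_2,b_2,c_2)\,E_fE_gE_h,
\]
where
\[
E_f=f_{a_1,b_1}\left(c_2+\tfrac{a_2+b_2}2\right)\,
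f_{a_2,b_2}\left(c_1+\tfrac{a_1+b_1}2\right)\,
\frac{f_{a_2,b_2}\left(\frac{a_1-b_1}2\right)}{f_{a_2,b_2}\left(\frac{a_1+b_1}2\right)},
\]
and $E_g$ and $E_h$ arise from $E_f$ on replacing the letters $(f,a,b,c)$ by
$(g,b,c,a)$ and $(h,c,a,b)$.
\end{theorem}

The $(-1)$-enumeration also extends to the regions $R$. Suppose that
$\alpha,\beta,\gamma$ do not all have the same parity. If $a+b$ is odd, give a
symmetric tiling the sign $\prod(-1)^k$, with one factor for each pair of opposite
$zx$-rhombi. Otherwise $b+c$ is odd, and we use $\prod(-1)^i$ over the pairs of
$xy$-rhombi. In both cases every move changes the sign.

\begin{theorem}\label{signed}
If $\alpha,\beta,\gamma$ do not all have the same parity, the signed enumeration of
the symmetric tilings of $R$ is $\pm SC(a_1,b_1,c_1)\,SC(a_2,b_2,c_2)$. Moreover, both
formulas in Theorem~\ref{known} hold with the sign $+$.
\end{theorem}

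\begin{remark}
Weights $x_i-y_j$ on one type of rhombi were studied by Morales, Pak and Panova
\cite{MPP}, and their symmetries further by Pak and Petrov \cite{PP}. A form of the
elliptic weights that treats the three types alike appears in Betea's paper
\cite{Be}. For $x=0$ and $y\to\infty$, Theorem~\ref{main}(a) becomes a Schur function
identity of the kind found in \cite{St,Ok,IOTZ,E3}, and Theorem~\ref{main}(b) becomes
the expansion of a rectangular Schur function in squared variables (compare
\cite{CL}). The fixed middle lines of \cite{E3} are holes in which at most one of
$\alpha,\beta,\gamma$ exceeds $1$. Without weights, symmetric tilings of hexagons with
a central bowtie ($\alpha=\beta=\gamma$) and with other central holes have been
studied by Ciucu \cite{C1,C2}, Lai \cite{La} and Byun \cite{By}. We claim no novelty
for the unweighted count.

For a box with three even sides, Theorem~\ref{elliptic} deforms the ordinary
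enumeration and Theorem~\ref{main}(b) deforms the signed one. In this case we do not
have a single product formula containing both.
\end{remark}

\step{Outline of the proof}

\step{Step 1: From tilings to nonintersecting lattice paths}
A symmetric tiling is encoded by a family of paths in $U\cup V$ whose free end points
come in opposite pairs.

\step{Step 2: From lattice paths to contour integrals}
We attach a polynomial to each horizontal edge, so that crossing the strip $k$ means
multiplying by $z_k-t$. As a function of $z$, the polynomial $M_{a,b,c}$ is then a
constant times a Hankel determinant.

\step{Step 3: Summation over the end points}
As in \cite{E2}, the sum of determinants that gives $S$ is turned into one Pfaffian.

\step{Step 4: Factorization of the Pfaffian}
In case (a), the entries are double integrals with kernel $1/(t-s)$, and Cauchy's
determinant splits the Pfaffian into two Hankel determinants. In case (b), even powers
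of $t$ are paired only with odd powers, which leaves one Hankel determinant.

\step{Step 5: The constant factor}
The factor independent of $z$ is found by choosing values of $z$ that force rhombi
along the boundary.

\step{Step 6: Specialization of the variables}
We deduce Theorems~\ref{elliptic}, \ref{qthm} and \ref{signed}.

\section{Proof}

Both parts of Theorem~\ref{main} are polynomial identities. So in Steps 1--5 we fix
generic complex values of the $x_i$ and $y_j$, subject to the stated symmetry. In
particular, $x_i\ne y_j$ for all $i,j$. We write $A\doteq A'$ if $A=\rho A'$ for a
number $\rho$ that does not depend on the $z_k$. When dealing with $R$ we assume
\begin{equation}\label{wlog}
a_2=b_2\ge1
\end{equation}
until Step 5. Then $|a-b|\le\alpha+\beta$, so the bottom of $U$ does not lie below the
left or the right vertex of $H$. It therefore consists of $c+a_2+b_2$ unit edges.

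\step{Step 1: From tilings to nonintersecting lattice paths}

Denote by $e=(i,j)$ the horizontal unit edge lying in the $x$-strip $i$ and the
$y$-strip $j$. It is on the line $w=-i-j$. Put $d_e=x_i-y_j$.

In a tiling, the rhombi of types $yz$ and $zx$ join horizontal edges into
nonintersecting downward paths. A step from $(i,j)$ across the $z$-strip
$k=-i-j-\frac12$ leads to $(i+1,j)$ through a $yz$-rhombus, or to $(i,j+1)$ through a
$zx$-rhombus. The edges that no path visits are the short diagonals of the
$xy$-rhombi. We give the two steps the weights
\begin{equation}\label{steps}
\frac{y_j-z_k}{x_i-y_j}\qquad\text{and}\qquad\frac{z_k-x_i}{x_i-y_j}.
\end{equation}
Tilings of a full hexagon correspond to families of $c$ paths from its top side to its
bottom side. The weight of a tiling is the product of the step weights times
$\prod d_e$, taken over all horizontal edges above the bottom side. The latter product
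depends neither on the tiling nor on $z$.

Now consider $R$. Let $\cB$ be the set of the $\gamma$ edges on the top side of the
hole, and let $\cE$ be the set of edges on the bottom of $U$ to the left of the hole.
The bottom of $V$ consists of the edges $-e$ with $e\in\cE$. By restriction to
$U\cup V$, the symmetric tilings correspond bijectively to the families of $c$
nonintersecting paths in $U\cup V$ that start on the top side of $H$ and end at
\begin{equation}\label{ends}
e_1,\dots,e_{c_1},\qquad\text{the edges of $\cB$},\qquad -e_{c_1},\dots,-e_1,
\end{equation}
for some $e_1,\dots,e_{c_1}\in\cE$, listed from left to right. (Note that
$c=2c_1+\gamma$.) An unused pair $\{e,-e\}$ corresponds to a pair of $xy$-rhombi and
contributes $d_e$. Thus, up to a factor that depends neither on the tiling nor on $z$,
the weight of the tiling is the product of the step weights divided by
$d_{e_1}\cdots d_{e_{c_1}}$. In case (b), this uses exactly the prescribed rhombus
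from each pair.

Nonintersecting paths keep their order from left to right, so they reach the end
points in the order \eqref{ends}. By the Lindstr\"om--Gessel--Viennot theorem
\cite{Li,GV}, the weighted enumeration for fixed end points is the determinant of the
matrix of weighted enumerations of single paths. The same holds for the full hexagon.

\step{Step 2: From lattice paths to contour integrals}

In this step the hexagon is arbitrary, and no symmetry of the variables is needed.
Put
\[
X_{<u}(t)=\prod_{i<u}(t-x_i),\qquad Y_{<v}(t)=\prod_{j<v}(t-y_j),\qquad
Z_{>w}(t)=\prod_{k>w}(z_k-t),
\]
and let $X,Y,Z$ be the corresponding products over all strips of the hexagon. For an
edge $e=(i,j)$, define
\[
\varphi_e=X_{<i}Y_{<j},\qquad \varphi_e^+=(t-x_i)(t-y_j)\,\varphi_e .
\]
The degree of $\varphi_e$ is $c-1$ on the top side and grows by one with each step
down. Let $\oint_x$ denote $\frac1{2\pi\ii}$ times the integral over small circles
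around the distinct points $x_i$, and define $\oint_y$ in the same way. For a
polynomial $p$ with $\deg p\le\deg\varphi_e$, put
\begin{equation}\label{lambda}
\lambda_e(p)=d_e\oint_x\frac{p(t)}{\varphi_e^+(t)}\,dt
=-d_e\oint_y\frac{p(t)}{\varphi_e^+(t)}\,dt .
\end{equation}
The two expressions agree because the integrand is $O(t^{-2})$.

\begin{lemma}\label{paths}
Let $e'$ and $e$ be horizontal edges of the hexagon at heights $w'\ge w$. The weighted
enumeration of the paths from $e'$ to $e$ is
\[
\lambda_e\Big(\varphi_{e'}\prod_{w<k<w'}(z_k-t)\Big).
\]
In particular, the polynomials $\varphi_e$ on one horizontal line are linearly
independent, and the $\lambda_e$ are dual to them.
\end{lemma}

\begin{proof}
Extend the sequences $x_i$ and $y_j$ to larger indices by generic numbers, so that
paths may leave the hexagon. Since $i$ and $j$ never decrease, such paths do not
return.

First let $w=w'$, $e=(i,j)$ and $e'=(i',j')$. If $i'>i$, then
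$\varphi_{e'}/\varphi_e^+$ has no pole at an $x$. If $i'<i$, then $j'>j$ and it has no
pole at a $y$. In both cases $\lambda_e(\varphi_{e'})=0$. Clearly
$\lambda_e(\varphi_e)=1$. The general case follows by repeated use of
\[
(z_k-t)\,\varphi_{(i,j)}=\frac{y_j-z_k}{x_i-y_j}\,\varphi_{(i+1,j)}
+\frac{z_k-x_i}{x_i-y_j}\,\varphi_{(i,j+1)},
\]
which is the identity $(x-y)(t-z)+(y-z)(t-x)+(z-x)(t-y)=0$.
\end{proof}

Let $W$ be the space of polynomials of degree less than $c$. The polynomials
$\varphi_e$ on the top side form a basis of $W$ that does not depend on $z$. We write
$\Delta$ for the Vandermonde product.

\begin{lemma}\label{hankel}
With $\mu=Z/(XY)$, we have
\[
M_{a,b,c}\doteq\det_{0\le r,s<c}\left(\oint_x t^{r+s}\mu(t)\,dt\right)
\doteq\oint_x\!\cdots\!\oint_x\Delta(t_1,\dots,t_c)^2\prod_{r=1}^c\mu(t_r)\,dt_r,
\]
where the constants are nonzero and $\oint_x$ may be replaced by $\oint_y$ throughout.
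The polynomial $M_{a,b,c}$ is symmetric in each of its three sets of variables.
\end{lemma}

\begin{proof}
For $e$ on the bottom side, $XY/\varphi_e^+$ is a polynomial in $W$. By
Lemma~\ref{paths}, the determinant of Step 1 has the entries
$d_e\oint_x\varphi_{e'}\,(XY/\varphi_e^+)\,\mu\,dt$. Expanding both polynomials in
monomials gives the first relation. The second is Heine's formula for a Hankel
determinant. Since $t^{r+s}\mu=O(t^{-2})$, changing the contour changes the sign of
each entry.

The polynomial $M_{a,b,c}$ is not zero, because all tilings have the same nonzero
weight at $x_i=0$, $y_j=1$, $z_k=2$. So the constants are nonzero for generic $x,y$.
The formula shows the symmetry in $z$, and rotating the hexagon by $120^\circ$ gives
the symmetry in $x$ and in $y$.
\end{proof}

\step{Step 3: Summation over the end points}

We return to $R$, and put
\begin{align*}
X_1&=X_{<(\beta-\gamma)/2},& Y_1&=Y_{<(\alpha-\gamma)/2},& Z_1&=Z_{>-(\alpha+\beta)/2},\\
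X_2&=X_{<(\gamma-\beta)/2},& Y_2&=Y_{<(\gamma-\alpha)/2},& Z_2&=Z_{>(\alpha+\beta)/2},\\
Y_0&=Y_{<-(\alpha+\gamma)/2},& Q&=Y_2/Y_0,& N&=X_2Y_0.
\end{align*}
The polynomials $X_r,Y_r,Z_r$ ($r=1,2$) have degrees $b_r+c_r$, $c_r+a_r$, $a_r+b_r$.
The polynomial $Q$ has degree $\gamma$, and $N$ has degree $c+a_2+b_2$.

For $e$ on the bottom of $U$, define $L_e\in W^*$ by $L_e(p)=\lambda_e(pZ_2)$. If $e'$
is a starting edge, then $L_e(\varphi_{e'})$ enumerates the paths from $e'$ to $e$.
Let $\delta_t\in W^*$ be evaluation at $t$. By \eqref{wlog}, the $\varphi_e$ on the
bottom of $U$ form a basis of the polynomials of degree less than $\deg N$. Therefore
\[
F(t):=\frac{Z_2(t)}{N(t)}\,\delta_t=\sum_e\frac{\varphi_e(t)}{N(t)}\,L_e,
\]
where $e$ runs over the bottom of $U$.

Such an edge $e=(i,j)$ lies in $\cE\cup\cB$ exactly if $i<(\gamma-\beta)/2$, or
equivalently $j>-(\alpha+\gamma)/2$. In this case $\varphi_e/N$ has poles only at the
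$x$'s. For the other edges, which form the top of $V$, it has poles only at the
$y$'s. All these functions vanish at infinity, so
\begin{equation}\label{G}
G(t):=\sum_{e\in\cE\cup\cB}\frac{\varphi_e(t)}{N(t)}\,L_e
=\oint_x\frac{F(s)}{t-s}\,ds
\end{equation}
for $t$ outside the circles around the $x_i$.

A path from the top of $V$ to the bottom of $V$ stays in $V$ automatically, because
$i$ and $j$ never decrease. The edges on the top of $V$ contribute $F-G$ to $F$. By
Lemma~\ref{paths}, the paths in $U\cup V$ ending at $-e$, for $e\in\cE$, are thus
enumerated by the linear form
\begin{equation}\label{Lprime}
L'_e=\lambda_{-e}\big((F-G)\,N\,Z_1/Z_2\big)\in W^*.
\end{equation}

Let $L_\cB$ be the exterior product of the $L_e$ with $e\in\cB$. The determinant for
the end points \eqref{ends} is the value of
\[
L_{e_1}\wedge\dots\wedge L_{e_{c_1}}\wedge L_\cB\wedge
L'_{e_{c_1}}\wedge\dots\wedge L'_{e_1}
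\]
on the basis of $W$ given by the starting edges. Moving each $L'_e$ next to $L_e$
produces a sign that does not depend on the chosen edges. Summing over these edges, we
obtain
\begin{equation}\label{pf}
S\doteq\big(L_\cB\wedge\Omega^{c_1}\big)(1,t,\dots,t^{c-1}),\qquad\text{where}\qquad
\Omega=\sum_{e\in\cE}\frac{L_e\wedge L'_e}{d_e}.
\end{equation}
This is the minor summation formula \cite{IW} in the language of exterior algebra. For
$\gamma=0$ the right-hand side is $c_1!$ times the Pfaffian of $\Omega$, and in general
it is a multiple of a bordered Pfaffian.

\step{Step 4: Factorization of the Pfaffian}

\step{Case (a): symmetric variables}

Here $X=X_1X_2$ and $Y=Y_1Y_2$, and the roots of $X_r,Y_r,Z_r$ are the variables of
the $r$th factor in the theorem. Put $\mu_r=Z_r/(X_rY_r)$.

The symmetry gives $d_{-e}=d_e$ and $\varphi^+_{-e}=XY/\varphi_e$. So by
\eqref{Lprime} and the second formula in \eqref{lambda},
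\begin{equation}\label{Lint}
\frac{L'_e}{d_e}=-\oint_y(F-G)\,\frac{\varphi_e}{N}\,\kappa\,dt,
\qquad\text{where}\qquad\kappa=\frac{N^2Z_1}{XYZ_2}.
\end{equation}
From the definitions,
\begin{equation}\label{Fmu}
\kappa(t)F(t)=\frac{\mu_1(t)}{Q(t)}\,\delta_t,\qquad
F(s)=Q(s)\mu_2(s)\,\delta_s.
\end{equation}

For $e\in\cB$, the quotient $X_2Y_2/\varphi_e^+$ is a polynomial of degree $\gamma-1$.
Hence $L_e$ is a linear combination, with coefficients independent of $z$, of the
forms
\[
K_r=\oint_x s^{r-1}\mu_2(s)\,\delta_s\,ds,\qquad r=1,\dots,\gamma.
\]
Thus $L_\cB\doteq K_1\wedge\dots\wedge K_\gamma$, and we need $\Omega$ only modulo the
ideal generated by the $K_r$ in the exterior algebra. Modulo this ideal, the terms
with $e\in\cB$ may be dropped from the sum in \eqref{G}. Using \eqref{Lint} and
$G(t)\wedge G(t)=0$, we get
\[
\Omega\equiv-\oint_y G\wedge(F-G)\,\kappa\,dt=\oint_y\kappa F\wedge G\,dt .
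\]
By \eqref{G} and \eqref{Fmu}, this becomes
\[
\Omega\equiv\oint_y\oint_x\frac{Q(s)}{Q(t)}\,
\frac{\mu_1(t)\mu_2(s)}{t-s}\;\delta_t\wedge\delta_s\,ds\,dt
\equiv\oint_y\oint_x\frac{\mu_1(t)\mu_2(s)}{t-s}\;\delta_t\wedge\delta_s\,ds\,dt .
\]
The last step holds because $(Q(s)-Q(t))/(t-s)$ is a polynomial of degree less than
$\gamma$ in $s$.

Insert this into \eqref{pf}. The value of an exterior product of $c$ evaluation forms
on $1,t,\dots,t^{c-1}$ is a Vandermonde product. With
$\mathbf t=(t_1,\dots,t_{c_1})$ and $\mathbf s=(s_1,\dots,s_{c_2})$, we therefore have
\[
S\doteq\oint_y\oint_x\Delta(\mathbf t,\mathbf s)
\left[\prod_{r=1}^{c_1}\frac1{t_r-s_r}\prod_{r=1}^{\gamma}s_{c_1+r}^{r-1}\right]
\prod_{r=1}^{c_1}\mu_1(t_r)\prod_{r=1}^{c_2}\mu_2(s_r)\,d\mathbf s\,d\mathbf t,
\]
where each $t_r$ runs around the $y$'s and each $s_r$ around the $x$'s. Since
$\Delta(\mathbf t,\mathbf s)$ is alternating in $\mathbf s$, we may replace the bracket
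by $1/c_2!$ times its alternating sum over all permutations of $\mathbf s$. This sum is
the Cauchy--Vandermonde determinant, whose value is
\[
\pm\frac{\Delta(\mathbf t)\Delta(\mathbf s)}{\prod_{r,r'}(t_r-s_{r'})}.
\]
On the other hand,
$\Delta(\mathbf t,\mathbf s)=\pm\Delta(\mathbf t)\Delta(\mathbf s)
\prod_{r,r'}(t_r-s_{r'})$. The mixed factors cancel, and the integral splits:
\[
S\doteq\oint_y\Delta(\mathbf t)^2\prod_{r=1}^{c_1}\mu_1(t_r)\,d\mathbf t
\ \cdot\ \oint_x\Delta(\mathbf s)^2\prod_{r=1}^{c_2}\mu_2(s_r)\,d\mathbf s .
\]
(Related factorizations of a Pfaffian into two determinants appear in \cite{Ok,IOTZ}.)
By Lemma~\ref{hankel},
\begin{equation}\label{almostA}
S\doteq M_{a_1,b_1,c_1}M_{a_2,b_2,c_2}.
\end{equation}

\step{Case (b): antisymmetric variables}

Now $\cB$ is empty, $L'_e=L_{-e}$ and $d_{-e}=-d_e$. Hence
$2\Omega=\sum_e L_e\wedge L_{-e}/d_e$, where $e$ runs over the whole line $w=0$. The
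antisymmetry gives
\[
\varphi^+_{-e}(t)\,\varphi_e(-t)=\pm X(t)Y(t)=\pm N(t)N(-t),
\]
with signs independent of $e$. It follows that
\[
\frac{L_{-e}}{d_e}=\pm\oint_x\frac{\varphi_e(-t)}{N(-t)}\,F(t)\,dt,
\]
and therefore
\[
2\Omega=\pm\oint_xF(-t)\wedge F(t)\,dt
=\pm\oint_x\hat\mu(t^2)\;\delta_{-t}\wedge\delta_t\,dt,
\]
where
\[
\hat\mu(\sigma)=\frac{\prod_{k>0}(z_k^2-\sigma)}
{\prod_{i>0}(\sigma-x_i^2)\prod_{j>0}(\sigma-y_j^2)}.
\]
The form $\delta_{-t}\wedge\delta_t$ vanishes on two monomials whose degrees have the
same parity. For the other entries, the substitution $\sigma=t^2$ gives
\[
\Omega(t^{2r},t^{2s+1})=\pm\oint_x t^{2r+2s+1}\hat\mu(t^2)\,dt
=\pm\oint_{x^2}\sigma^{r+s}\hat\mu(\sigma)\,d\sigma,
\]
with one common sign, the last contour surrounding the points $x_i^2$. So the Pfaffian
of $\Omega$ is, up to sign, the Hankel determinant of size $c/2$ with these entries. By
Lemma~\ref{hankel},
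\begin{equation}\label{almostB}
S\doteq M_{a/2,b/2,c/2}(x^2;y^2;z^2).
\end{equation}

\step{Step 5: The constant factor}

Consider a hexagon $H(a,b,c)$ with $a\ge1$. Set the variable of the top $z$-strip equal
to the value $\xi$ of the variable of the $y$-strip along the upper right side. Then the
$yz$-rhombus in the upper right corner has weight zero. A tiling that avoids it must
have $c$ rhombi of type $zx$ along the top side and $b$ rhombi of type $xy$ along the
upper right side. (If $b=0$ or $c=0$, these are forced in any case.) Each $x$-strip
contains exactly one of them, so their total weight is $(-1)^bX(\xi)$. Removing them
leaves $H(a-1,b,c)$. By the symmetry in Lemma~\ref{hankel}, we conclude that
\begin{equation}\label{rec}
M_{a,b,c}=(-1)^bX(\xi)\,M_{a-1,b,c}
\end{equation}
whenever one of the $y$'s and one of the $z$'s equal $\xi$. These two variables are
omitted on the right.

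Make the same substitution in $R$, in case (a), assuming $a_2\ge1$. The forced rhombi
and their opposites fill the complement of $H(a-2,b,c)$ in $H$. This smaller hexagon
still contains $H(\alpha,\beta,\gamma)$. Thus
\[
S=(-1)^bX(\xi)\,S',
\]
where $S'$ belongs to the region with $a_1-1$ and $a_2-1$ in place of $a_1$ and $a_2$.
By \eqref{rec}, the product $M_{a_1,b_1,c_1}M_{a_2,b_2,c_2}$ reduces in the same way,
with the same nonzero factor $(-1)^{b_1+b_2}X_1(\xi)X_2(\xi)$. Likewise, if $b_2\ge1$,
setting the outermost $z$ equal to the value $\xi$ of the outermost $x$ lowers $b_1$ and
$b_2$ by one. This time both sides acquire the factor $(-1)^cY(\xi)$.

Now let the parameters of $R$ be arbitrary. Keeping $\alpha,\beta,c_1,c_2$ fixed, add
outer strips with generic values until \eqref{wlog} holds. For the enlarged region,
\eqref{almostA} says that $S=\rho\,M_{a_1,b_1,c_1}M_{a_2,b_2,c_2}$ with $\rho$
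independent of $z$. The two reductions specialize only the $z$'s, so they preserve this
equation with the same $\rho$. We use them to return to the given region, and then to
continue to $a_2=b_2=0$. There $U$ has no triangles, $V$ is a translate of
$H(a_1,b_1,c_1)$ carrying the variables of the first factor, and the second factor is
$1$. Hence $\rho=1$.

In case (b), the same substitutions produce the factors
$\pm\prod_{i>0}(\xi^2-x_i^2)$ and $\pm\prod_{j>0}(\xi^2-y_j^2)$ on both sides of
\eqref{almostB}, with signs that depend only on the side lengths. The process ends with
the empty region, so $\rho=\pm1$. This proves Theorem~\ref{main}.\qed

\step{Step 6: Specialization of the variables}

We first record some quantities that do not depend on the tiling.

\begin{lemma}\label{count}
{\rm(i)} For any even function $f$ and any symmetric tiling of $R$, the product of
$f(i+j)$ over the pairs of opposite $xy$-rhombi is
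\[
f_{a_1,b_1}\left(\tfrac{a_2-b_2}2\right)f_{a_2,b_2}\left(\tfrac{a_1+b_1}2\right).
\]
In particular, there are $a_1b_1+a_2b_2$ such pairs. The same holds for the other two
types, with the letters permuted cyclically.

{\rm(ii)} Write both sides of Theorem~\ref{main}{\rm(a)} as sums of products of the
linear factors \eqref{weights}. Then the number of factors containing a given variable
is the same in all terms on both sides.
\end{lemma}

\begin{proof}
(i) An $xy$-rhombus crosses the line $w=-i-j$. The number of rhombi crossing a
horizontal lattice line is the excess of upward over downward triangles above that
line. So it is independent of the tiling and additive in the region. Put
$\br n=(t^{n/2}-t^{-n/2})/(t^{1/2}-t^{-1/2})$. For $H(a,b,c)$, the sum of $t^{i+j}$
over all $xy$-rhombi is $\br a\br b$, since there is one such rhombus on each stack.

To get $R$, we subtract $H(\alpha,\beta,\gamma)$ and add two translates of
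$H(\alpha,\beta,0)$ centered on $w=0$. So the sums of $t^{i+j}$, $t^{j+k}$ and
$t^{k+i}$ over the rhombi of the respective types are
\[
\br a\br b+\br\alpha\br\beta,\qquad \br b\br c-\br\beta\br\gamma,\qquad
\br c\br a-\br\gamma\br\alpha .
\]
These are the three cyclic versions of the left-hand side of the identity
\begin{multline*}
\br{a_1+a_2}\br{b_1+b_2}+\br{a_1-a_2}\br{b_1-b_2}\\
=\br{a_1}\br{b_1}\big(t^{(a_2-b_2)/2}+t^{-(a_2-b_2)/2}\big)
+\br{a_2}\br{b_2}\big(t^{(a_1+b_1)/2}+t^{-(a_1+b_1)/2}\big),
\end{multline*}
which is checked by expanding. Opposite rhombi have opposite values of $i+j$, and (i)
follows.

(ii) Each triangle of a strip is covered by a rhombus lying in the strip or by a rhombus
crossing one of its two boundary lines. So the number of rhombi lying in a strip is also
independent of the tiling. Hence a variable $\zeta$ occurs in a fixed number $d(\zeta)$
of factors in each term on the left, and in a fixed number $d'(\zeta)$ on the right.
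Replacing all variables by their reciprocals multiplies the two sides by
$\pm\prod\zeta^{-d(\zeta)}$ and $\pm\prod\zeta^{-d'(\zeta)}$. The two sides are equal
and nonzero, so $d=d'$.
\end{proof}

Next we restate the elliptic MacMahon formula in terms of rhombi.

\begin{lemma}[Borodin, Gorin, Rains]\label{bgr}
Let $\xi_1+\xi_2+\xi_3=0$, and give the three types of rhombi the weights
$f(i-j+\xi_1)$, $g(j-k+\xi_2)$ and $h(k-i+\xi_3)$. The weighted enumeration of all
tilings of $H(a,b,c)$ is
\[
B_\theta(a,b,c)\,f_{a,b}(\xi_1)\,g_{b,c}(\xi_2)\,h_{c,a}(\xi_3).
\]
\end{lemma}

\begin{proof}
In additive notation, \cite[Theorem 10.5]{BGR} states that for generic parameters with
$u_1+u_2+u_3=0$,
\[
\sum_P\prod_{(l,m,n)\in P}\prod_{\rm cyc}
\frac{\theta(u_1+l+m-2n-1)}{\theta(u_1+l+m-2n+1)}
=B_\theta(a,b,c)\prod_{(l,m,n)}\prod_{\rm cyc}
\frac{\theta(u_1+l+m-n-1)}{\theta(u_1+l+m-n)}.
\]
Here $P$ runs over the plane partitions in the box, the product on the right is over
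the whole box, and $\prod_{\rm cyc}$ is over $(u_1,l,m,n)$, $(u_2,m,n,l)$ and
$(u_3,n,l,m)$.

The rhombus on top of the stack over $(l,m)$ has
\begin{equation}\label{ij}
i-j=l+m-2P_{lm}+c-1-\tfrac{a+b}2.
\end{equation}
Put $\xi_1=u_1-c+\frac{a+b}2$, and define $\xi_2,\xi_3$ cyclically. The factors
containing $u_1$ telescope in $n$. After multiplication by $\theta(u_1+l+m-1)$, they
leave $\theta(i-j+\xi_1)$ on the left and $\theta(l+m-1-\frac{a+b}2+\xi_1)$ on the
right. The other two directions are analogous. This is the assertion with $\theta$ in
place of each of $f,g,h$.

Now shift $\eta\xi_1,\eta\xi_2,\eta\xi_3$ by the half-periods
\[
\omega_f=\tfrac\pi2,\qquad\omega_g=-\tfrac{\pi+\pi\tau}2,\qquad
\omega_h=\tfrac{\pi\tau}2,
\]
whose sum is zero. Up to constants, these shifts turn $\theta(t)$ into $f(t)$,
$e^{\ii\eta t}g(t)$ and $e^{-\ii\eta t}h(t)$. The exponentials drop out, because the sum
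of $j-k$ over the $yz$-rhombi and the sum of $k-i$ over the $zx$-rhombi both equal
$abc-2|P|$, by the cyclic versions of \eqref{ij}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
Let $\wp$ be the Weierstrass function with periods $\pi$ and $\pi\tau$, and put
\[
x_i=\wp(\omega_g+\eta i),\qquad y_j=\wp(\omega_h+\eta j),\qquad
z_k=\wp(\omega_f+\eta k).
\]
These sequences are even, so Theorem~\ref{main}(a) applies. We have
\[
x_i-y_j=\big(\wp(\omega_g)-\wp(\omega_h)\big)\,
\frac{f(i-j)\,f(i+j)}{g(i)^2\,h(j)^2}.
\]
Indeed, as functions of either $\eta i$ or $\eta j$, both sides are elliptic with the
same zeros and poles, and they agree at $i=j=0$. The formulas for $y_j-z_k$ and
$z_k-x_i$ are obtained cyclically. By Lemma~\ref{count}, the constant factors and the
denominators cancel from the two sides of Theorem~\ref{main}(a). So that identity also
holds for the weights $f(i-j)f(i+j)$, $g(j-k)g(j+k)$ and $h(k-i)h(k+i)$.

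In the first factor on the right, the indices $i,j,k$ are the centered strip indices of
$H(a_1,b_1,c_1)$ shifted by $-\frac{b_2+c_2}2$, $-\frac{c_2+a_2}2$ and
$-\frac{a_2+b_2}2$. The product of the $f(i+j)$ is therefore
$f_{a_1,b_1}(c_2+\frac{a_2+b_2}2)$ for every tiling, and similarly for $g$ and $h$. The
remaining sum is given by Lemma~\ref{bgr} with
$(\xi_1,\xi_2,\xi_3)=\frac12(a_2-b_2,\,b_2-c_2,\,c_2-a_2)$. So the first factor is
$B_\theta(a_1,b_1,c_1)$ times
\[
f_{a_1,b_1}\left(c_2+\tfrac{a_2+b_2}2\right)f_{a_1,b_1}\left(\tfrac{a_2-b_2}2\right)
\]
times the two cyclic analogs of this expression. The second factor is the same with the
subscripts $1$ and $2$ exchanged. On the left, the factors $f(i+j)$, $g(j+k)$ and
$h(k+i)$ contribute the products in Lemma~\ref{count}(i). Dividing by these gives the
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qthm}]
Take the parameters \eqref{halves} in Theorem~\ref{elliptic}, put $q=e^{2\ii\eta}$ and
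let $\operatorname{Im}\tau\to\infty$. Then $B_\theta\to B_q$, $f(d)\to\{d\}/2$ and
$g,h\to1$. The stacks with $m\le b/2$ represent the pairs of opposite $xy$-rhombi, so by
\eqref{ij} the weight of $P$ becomes $2^{-ab/2}\wt_q(P)$. Since $a_1=a_2+1$ and
$b_1=b_2=b/2$, the four products in $E_f$ have the arguments
\[
l+m+c_2-\tfrac32,\qquad l+m+c_1-\tfrac12,\qquad l-m+\tfrac12,\qquad l+m-\tfrac12,
\]
where $1\le m\le b/2$, and $1\le l\le a_1$ in the first product and $1\le l\le a_2$ in
the others. The powers of $2$ on the two sides agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signed}]
Suppose that $a+b$ is odd. (The other case is the same with the three sets of variables
permuted cyclically.) In Theorem~\ref{main}(a), put $x_i=0$ and $y_j=y$, and take the
leading coefficient in $y$. By Lemma~\ref{count}(i), all terms have the same number of
factors of each type. So the identity holds with weight $z_k$ on the $zx$-rhombi and
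weight $1$ on all others.

Now put $z_k=(-1)^k$. The left-hand side becomes the signed enumeration. In each factor
on the right, adding a cube changes the sign of the weight. By \cite{Ste}, the sum of
$(-1)^{|P|}$ over all plane partitions in a box is the number of self-complementary
ones, and by complementation the same holds if we count the missing cubes. Hence the
$r$th factor is $\varepsilon_r\,SC(a_r,b_r,c_r)$, where $\varepsilon_r=\pm1$ is the
weight of the extreme tiling that has $c_r$ rhombi of type $zx$ in each of its last
$a_r$ $z$-strips. This proves the first assertion.

For a box with $a$ odd and $b$ even, the tiling of $P_0$ has $c$ rhombi of type $zx$ in
each strip $k\in I_a$. As a symmetric tiling of $R$ it has the weight
$z_0^{c_1}\prod_{k=1}^{a_2}z_k^{c}=\varepsilon_1\varepsilon_2$. Dividing by this weight
gives $\sum\sgn P=SC(a_1,b_1,c_1)\,SC(a_2,b_2,c_2)$. If $a$ is even and $c$ is odd, we
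exchange $a$ and $c$.

Finally, let all sides be even. In Theorem~\ref{main}(b), put $x_i=0$, and $y_j=y$ for
$j>0$, and take the leading coefficient in $y$. Each symmetric tiling now contributes a
monomial in the $z_k$, $k>0$, with coefficient $\pm1$. Up to a global sign, the
right-hand side is a sum of $B(\frac a2,\frac b2,\frac c2)$ monomials in the $z_k^2$.
The monomial $\prod_{0<k<a/2}z_k^c$ comes only from $P_0$, since it forces each of the
$c$ paths across $H$ to take its $a$ steps of type $zx$ in the strips $k\in I_a$. So if
we normalize the coefficient of $P_0$ to be $+1$, the global sign is $+$. Putting
$z_k=(-1)^{k-1/2}$, we obtain $B(\frac a2,\frac b2,\frac c2)$, and $P_0$ has weight $1$.

It remains to see that this weight changes sign under a move. Let one of the two flips
take place at the vertex $(u,v,w)\ne(0,0,0)$. Among the three rhombi around this vertex,
the number that are the prescribed representatives of their pairs is the same before and
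after the flip. So the ratio of the weights can be computed from these three rhombi.
Their product changes from $-y_{v-1/2}\,y_{v+1/2}\,z_{w\pm1/2}$ to
$-y_{v-1/2}\,y_{v+1/2}\,z_{w\mp1/2}$, and the ratio is $-1$.
\end{proof}

\begin{remark}
The parity condition in Theorem~\ref{signed} is needed. Take
$(a_1,b_1,c_1)=(1,9,2)$ and $(a_2,b_2,c_2)=(1,9,8)$, so that the hole is a slit of
length $6$. The upper halves of the symmetric tilings correspond to the semistandard
tableaux of shape $(10-r,r)$, $r=0,1,2$, with entries at most $10$. A move either
changes one entry by $1$, or changes $r$ by $1$ and keeps the content. Thus the signed
enumeration is, up to sign,
\[
\sum_{r=0}^2(-1)^r s_{(10-r,r)}(1,-1,\dots,1,-1)=126+126+350=2\cdot7\cdot43,
\]
by the Jacobi--Trudi formula. The prime $43$ exceeds $a+b+c=30$, so it divides no number
$B$ or $SC$ of a box contained in the given one.
\end{remark}

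\end{document}
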